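\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\diag}{diag}

\title[The most entangled subspaces]{The most entangled subspaces\\ and a sharp inequality for complex Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, a sharp upper bound for $\E\log\det(1+XX^*)$ is established for an arbitrary centered, circularly symmetric complex Gaussian matrix $X$. Equality holds if and only if $X$ is diagonal in fixed orthonormal bases. We use the bound to study the largest number $e(m,d)$ such that some $m$-dimensional subspace of $\C^d\otimes\C^d$ contains only states of entanglement at least $e(m,d)$. We prove that $e(m,d)\le \log d-q_m$, where $q_m=\log m-\frac12-\frac13-\cdots-\frac1m$, and that this is sharp up to $o(1)$ if $m=o(d/\log^2d)$. Random subspaces are not optimal in this range. They become asymptotically optimal when $m/d\to\infty$ and $m=o(d^2/\log^2d)$, where $e(m,d)=\log d-\frac12+o(1)$. As an application, we show that the classical capacities of a quantum channel with $m$-dimensional input and of its complement add up to at least $2q_m$, and that this constant is best possible for every $m$.
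\end{abstract}

\maketitle

\section{Introduction}

Building on Page's formula \cite{Pa,FK} for the average entanglement of a random state, Hayden, Leung and Winter \cite{HLW} showed that $\C^d\otimes\C^d$ has large subspaces in which every unit vector has entanglement entropy $\log d-O(1)$. Highly entangled random subspaces also underlie the counterexamples to the additivity conjecture \cite{Ha,ASW}. Let $e(m,d)$ be the maximum, over all $m$-dimensional subspaces of $\C^d\otimes\C^d$, of the least entanglement of a unit vector in the subspace. With natural logarithms, random subspaces give $e(m,d)\ge\log d-\frac12-o(1)$ if $m=o(d^2/\log^2d)$.

Much less is known in the other direction. The corresponding problem for the Schmidt rank was solved in \cite{CMW}. Its solution gives $e(m,d)\le\log(d+1-\sqrt m)$, which is $\log d-o(1)$ in the above range. So one is led to ask whether a carefully chosen subspace can do better than a random one, and if so, by how much. To our knowledge, the limit of $\log d-e(m,d)$ was not known for any fixed $m\ge 2$.

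The purpose of this paper is to answer this question. Write $h_m=\sum_{j=1}^m1/j$ and
\begin{equation}\label{qm}
q_m=\log m+1-h_m .
\end{equation}
The numbers $q_m$ increase to $1-\gamma=0.4227\ldots$, where $\gamma$ is Euler's constant. We prove that $e(m,d)\le\log d-q_m$ for all $m$ and $d$, and that
\begin{equation}\label{answer}
e(m,d)=\begin{cases}\log d-q_m+o(1)&\text{if } m=o(d/\log^2d),\\[2pt]
\log d-\frac12+o(1)&\text{if } m/d\to\infty\text{ and }m=o(d^2/\log^2d),\end{cases}
\end{equation}
as $d\to\infty$ (Theorem~\ref{main}). Thus random subspaces can be beaten in the first range and not in the second. When the least entanglement is replaced by the average entanglement, we find the exact maximum and all maximizers for every $m\le d$. We do not determine the constant term of $e(m,d)$ outside the two ranges in \eqref{answer}, nor do we solve the problem for two factors of different dimensions.

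The upper bound $\log d-q_m$ comes from an inequality for Gaussian matrices. Let $X=\sum_ig_iA_i$, where the $A_i$ are arbitrary complex matrices of the same size and the $g_i$ are independent standard complex Gaussian variables. Put $R=\E XX^*$, $C=\E X^*X$ and $\ell(r)=\E\log(1+r|g_1|^2)$. We show that
\begin{equation}\label{intro-ineq}
\E\log\det(1+XX^*)\le\tfrac12\big(\tr\ell(R)+\tr\ell(C)\big).
\end{equation}
Jensen's inequality gives the same statement with $\log(1+r)$ in place of $\ell(r)$, and the whole of $q_m$ lies in the difference. There are two steps in the proof. Gaussian integration by parts, which is a standard tool for resolvents and for Khintchine inequalities (see, e.g., \cite{HT,Tr}), yields a first order differential inequality for the left side of \eqref{intro-ineq} as a function of $(A_i)$. We then integrate it along the gradient flow of $\tr R^2+\tr C^2$. This is the moment map flow of Kirwan and Ness \cite{Ki,Ne}, a variant of which was used for operator scaling in \cite{KLLR}.

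The left side of \eqref{intro-ineq} is the ergodic mutual information of a correlated Rayleigh fading channel. Oestges, Paulraj and \"Ozcelik \cite{OP,OO} observed that certain ``diagonal'' correlations make it larger than for independent entries. For square matrices, \eqref{intro-ineq} identifies the best possible correlations. It also gives sharp inequalities of Khintchine type for the Schatten $p$-norms with $0<p<4$. They go in the opposite direction to the nontrivial half of the inequalities of Lust-Piquard and Pisier \cite{LP}, whose best constants were studied in \cite{Bu,HM}.

The number $q_m$ is the largest subentropy of a state on $\C^m$, in the sense of Jozsa, Robb and Wootters \cite{JRW}. It is known to be the infimum of the capacities of rank one measurements on $\C^m$ \cite{JRW,DBO}. On the other hand, a general quantum channel and its complement cannot both forget their input \cite{HW}. We prove that their classical capacities always add up to at least $2q_m$, and that rank one measurements are extremal among all channels.

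The paper is arranged in the following way. Section~2 sets up notation and derives the differential inequality. In section~3, we prove \eqref{intro-ineq}, find the cases of equality, and deduce the inequalities for Schatten norms and entropy. Section~4 gives a better bound when the covariance of $X$ is small. We obtain \eqref{answer} in section~5, and treat complementary channels in section~6.

\section{Gaussian matrices and their resolvents}

Throughout, $g=(g_1,\dots,g_m)$ is a vector of independent standard complex Gaussian variables, and $\xi=|g_1|^2$. So $\xi$ is exponentially distributed with mean one, $\E\xi^\alpha=\Gamma(1+\alpha)$ and $\E\,\xi\log\xi=1-\gamma$. The operator norm, the trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_\infty$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

We start by recalling two standard facts, Gaussian integration by parts and the Gaussian Poincar\'e inequality. Write $\partial_i=\partial/\partial g_i$ and $\bar\partial_i=\partial/\partial\bar g_i$. If $f:\C^m\to\C$ is smooth, and $f$ and its first derivatives grow at most polynomially, then
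\begin{equation}\label{gauss}
\E\,g_if=\E\,\bar\partial_if,\qquad
\Var f:=\E|f-\E f|^2\le\sum_i\E\big(|\partial_if|^2+|\bar\partial_if|^2\big).
\end{equation}

\begin{definition}\label{def}
Let $A=(A_1,\dots,A_m)$ be a tuple of complex $a\times b$ matrices. Its \emph{Gaussian matrix} is $X=\sum_ig_iA_i$. We define
\begin{enumerate}
\item $\Phi(Y)=\sum_iA_iYA_i^*$ and $\Phi^*(Y)=\sum_iA_i^*YA_i$,
\item $R=\Phi(1)$, $C=\Phi^*(1)$ and $\|A\|^2=\sum_i\|A_i\|_2^2=\tr R=\tr C$,
\item $G_t=(1+tXX^*)^{-1}$ and $H_t=(1+tX^*X)^{-1}$ for $t\ge0$, with $G=G_1$, $H=H_1$,
\item $\varphi(A)=\E\log\det(1+XX^*)$.
\end{enumerate}
We call $A$ \emph{diagonalizable} if there are unitary matrices $U,U'$ such that every $UA_iU'$ vanishes off the main diagonal.
\end{definition}

Note that $X^*GX=1-H$. The matrix $X^*$ has the same law as the Gaussian matrix of $A^*=(A_1^*,\dots,A_m^*)$. Passing from $A$ to $A^*$ interchanges $R$ and $C$, $G$ and $H$, and $\Phi$ and $\Phi^*$. All differentiations under the expectation below are justified by dominated convergence, since $\|G_t\|_\infty,\|H_t\|_\infty\le1$. In particular, $\varphi$ is continuously differentiable.

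\begin{lemma}\label{ibp}
We have $1-\E G=\E[\Phi(H)G]$ and $1-\E H=\E[\Phi^*(G)H]$.
\end{lemma}

\begin{proof}
Since $\bar\partial_iX=0$ and $\bar\partial_iX^*=A_i^*$, we have $\bar\partial_iG=-GXA_i^*G$. Hence
$$\bar\partial_i(X^*G)=(1-X^*GX)A_i^*G=HA_i^*G.$$
Now $1-G=XX^*G=\sum_ig_iA_iX^*G$, and the first formula follows from \eqref{gauss}. The second formula is the first one for $A^*$.
\end{proof}

The failure of $A$ to intertwine the two resolvents is measured by the continuous function
\begin{equation}\label{delta}
\Delta(A)=\frac12\int_0^1\sum_i\E\|G_tA_i-A_iH_t\|_2^2\,dt\ \ge0 .
\end{equation}

\begin{lemma}\label{rigid}
If $\Delta(A)=0$, then $A$ is diagonalizable.
\end{lemma}

\begin{proof}
By continuity, $GA_i=A_iH$ for all $i$ and all values of $g$. So $XX^*A_i=A_iX^*X$. Comparing the coefficients of $g_j\bar g_k$, and then taking adjoints, we get
\begin{equation}\label{ternary}
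A_jA_k^*A_i=A_iA_k^*A_j,\qquad A_k^*A_jA_l^*=A_l^*A_jA_k^*
\end{equation}
for all indices. Therefore $A_jA_k^*A_iA_l^*=A_iA_k^*A_jA_l^*=A_iA_l^*A_jA_k^*$. The matrices $A_jA_k^*$ thus form a commuting family which is closed under adjoints. Choose an orthonormal basis $(e_x)$ of $\C^a$ with $A_jA_k^*e_x=p^x_{jk}e_x$. Then $A_j^*e_x\perp A_k^*e_{x'}$ whenever $x\ne x'$.

Suppose that $A_l^*e_x\ne0$ for some $l$. Then $p^x_{ll}>0$, and the second identity in \eqref{ternary} with $j=l$ gives $p^x_{ll}A_k^*e_x=p^x_{lk}A_l^*e_x$. So all the vectors $A_k^*e_x$, $1\le k\le m$, are multiples of one unit vector $f_x$. The $f_x$ obtained in this way are orthonormal, and each $A_k$ is a linear combination of the matrices $e_xf_x^*$.
\end{proof}

Let $V$ be the vector field on the space of tuples given by
\begin{equation}\label{field}
V(A)_i=\tfrac14(RA_i+A_iC).
\end{equation}
For a differentiable function $f$ of $A$, write $(Vf)(A)=\frac{d}{d\tau}f(A+\tau V(A))|_{\tau=0}$.

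\begin{proposition}\label{pde}
For every tuple $A$, we have $\varphi(A)+(V\varphi)(A)=\|A\|^2-\Delta(A)$.
\end{proposition}

\begin{proof}
Applying Lemma~\ref{ibp} to $\sqrt tA$ for $t>0$ and taking traces yields
\begin{equation}\label{dt}
\frac d{dt}\varphi(\sqrt tA)=\frac1t\tr(1-\E G_t)=\sum_i\E\tr(A_i^*G_tA_iH_t).
\end{equation}
The number $\tr(A_i^*G_tA_iH_t)$ is real, and it is the inner product of $G_tA_i$ and $A_iH_t$. So \eqref{dt} is equal to
$$\tfrac12\E\big(\tr RG_t^2+\tr CH_t^2\big)-\tfrac12\sum_i\E\|G_tA_i-A_iH_t\|_2^2 .$$
Since $\frac d{dt}(tG_t)=G_t^2$ and $\frac d{dt}(tH_t)=H_t^2$, integration over $[0,1]$ gives
\begin{equation}\label{half1}
\varphi(A)=\tfrac12\E(\tr RG+\tr CH)-\Delta(A).
\end{equation}
The Gaussian matrix of $V(A)$ is $\frac14(RX+XC)$. Hence
\begin{equation}\label{half2}
(V\varphi)(A)=\tfrac12\operatorname{Re}\E\tr\big(G(RX+XC)X^*\big)=\tfrac12\E\big(\tr R(1-G)+\tr C(1-H)\big).
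\end{equation}
Adding \eqref{half1} and \eqref{half2} proves the result.
\end{proof}

\section{A sharp upper bound for $\E\log\det(1+XX^*)$}

This section is devoted to \eqref{intro-ineq} and its first consequences. Recall that $\ell(r)=\E\log(1+r\xi)$, which is concave and continuously differentiable on $[0,\infty)$. Put
$$\psi(A)=\tfrac12\big(\tr\ell(R)+\tr\ell(C)\big).$$

\begin{lemma}\label{super}
For every tuple $A$, we have $\psi(A)+(V\psi)(A)\ge\|A\|^2$.
\end{lemma}

\begin{proof}
For the single $1\times1$ matrix $\sqrt r$, Proposition~\ref{pde} reads
\begin{equation}\label{ode}
\ell(r)+r^2\ell'(r)=r .
\end{equation}
Choose orthonormal bases in which $R=\diag(r_x)$ and $C=\diag(c_y)$, and let $w_{xy}=\sum_i|(A_i)_{xy}|^2$. Then $\sum_yw_{xy}=r_x$ and $\sum_xw_{xy}=c_y$. By \eqref{ode},
$$\psi(A)=\|A\|^2-\frac12\sum_{x,y}w_{xy}\big(r_x\ell'(r_x)+c_y\ell'(c_y)\big).$$
In these bases, $(V(A)_i)_{xy}=\frac14(r_x+c_y)(A_i)_{xy}$. So the derivative of the entry $R_{xx}$ along $V$ is $\frac12\sum_yw_{xy}(r_x+c_y)$, and that of $C_{yy}$ is $\frac12\sum_xw_{xy}(r_x+c_y)$. Since the differential of $\tr\ell(R)$ is $\tr(\ell'(R)\,dR)$, we have
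$$(V\psi)(A)=\frac14\sum_{x,y}w_{xy}(r_x+c_y)\big(\ell'(r_x)+\ell'(c_y)\big).$$
Therefore
$$\psi(A)+(V\psi)(A)-\|A\|^2=\frac14\sum_{x,y}w_{xy}(c_y-r_x)\big(\ell'(r_x)-\ell'(c_y)\big).$$
Every term on the right is nonnegative, because $\ell'$ is decreasing.
\end{proof}

\begin{theorem}\label{logdet}
For every tuple $A$ with Gaussian matrix $X$,
$$\E\log\det(1+XX^*)\le\tfrac12\big(\tr\ell(R)+\tr\ell(C)\big).$$
Equality holds if and only if $A$ is diagonalizable.
\end{theorem}

\begin{proof}
Let $u=\psi-\varphi$. By Proposition~\ref{pde} and Lemma~\ref{super}, $u+Vu\ge\Delta$. Let $A(\tau)$ be the solution of
$$\frac{d}{d\tau}A(\tau)=-V(A(\tau)),\qquad A(0)=A.$$
Along this solution, the derivative of $\|A(\tau)\|^2$ is $-\frac12(\tr R(\tau)^2+\tr C(\tau)^2)\le0$. So $A(\tau)$ stays in a compact ball and exists for all $\tau\ge0$, and $u(A(\tau))$ is bounded. Moreover,
$$-\frac d{d\tau}\big(e^{-\tau}u(A(\tau))\big)=e^{-\tau}(u+Vu)(A(\tau))\ge e^{-\tau}\Delta(A(\tau)).$$
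Integrating over $[0,\infty)$, we obtain
$$u(A)\ge\int_0^\infty e^{-\tau}\Delta(A(\tau))\,d\tau\ge0 .$$
If $u(A)=0$, then $\Delta(A)=0$ by continuity, and $A$ is diagonalizable by Lemma~\ref{rigid}. Conversely, suppose that all $A_i$ are diagonal. Then $R$ and $C$ are diagonal, and each diagonal entry $X_{xx}$ is a complex Gaussian variable of variance $R_{xx}=C_{xx}$. Both sides are then equal to $\sum_x\ell(R_{xx})$.
\end{proof}

\begin{coro}\label{mimo}
Let $X$ be a centered, circularly symmetric complex Gaussian $d\times d$ matrix with $\E\|X\|_2^2=rd$. Then $\E\log\det(1+XX^*)\le d\,\ell(r)$. Equality holds if and only if there are fixed unitary matrices $U,U'$ such that $UXU'$ is diagonal and all its diagonal entries have variance $r$.
\end{coro}

\begin{proof}
Such an $X$ has the law of the Gaussian matrix of some tuple. The result follows from Theorem~\ref{logdet} and the strict concavity of $\ell$.
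\end{proof}

\begin{coro}\label{schatten}
If $0<\alpha<1$, then
\begin{equation}\label{khin}
\E\tr(XX^*)^\alpha\le\Gamma(1+\alpha)\,\frac{\tr R^\alpha+\tr C^\alpha}2 .
\end{equation}
If $1<\alpha<2$, then the reverse inequality holds. In either case, equality holds if and only if $A$ is diagonalizable.
\end{coro}

\begin{proof}
By scaling, there is a constant $k_\alpha>0$ such that, for all $x\ge0$,
$$x^\alpha=\begin{cases}k_\alpha\int_0^\infty\log(1+x/s)\,s^{\alpha-1}ds&\text{if }0<\alpha<1,\\[3pt]
k_\alpha\int_0^\infty\big(x/s-\log(1+x/s)\big)s^{\alpha-1}ds&\text{if }1<\alpha<2.\end{cases}$$
Apply this to the eigenvalues of $XX^*$, $\xi R$ and $\xi C$, and note that these three matrices have the same expected trace. We find that the right side of \eqref{khin} minus the left side is
$$\pm k_\alpha\int_0^\infty(\psi-\varphi)(A/\sqrt s)\,s^{\alpha-1}ds,$$
where the sign is that of $1-\alpha$. Now use Theorem~\ref{logdet}.
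\end{proof}

For the entropy we use the elementary formula
\begin{equation}\label{xlogx}
x\log x=\int_0^\infty\big(x\log(1+1/s)-\log(1+x/s)\big)\,ds,\qquad x\ge0 .
\end{equation}
For fixed $x$, the integrand does not change sign, by Bernoulli's inequality. So Fubini's theorem applies and gives
\begin{equation}\label{entint}
\E\tr(XX^*\log XX^*)=\int_0^\infty\big(\|A\|^2\log(1+1/s)-\varphi(A/\sqrt s)\big)\,ds .
\end{equation}

\begin{coro}\label{entropy}
For every tuple $A$,
$$\E\tr(XX^*\log XX^*)\ge(1-\gamma)\|A\|^2+\tfrac12\big(\tr R\log R+\tr C\log C\big).$$
Equality holds if and only if $A$ is diagonalizable.
\end{coro}

\begin{proof}
The right side is $\frac12\E\big(\tr\xi R\log(\xi R)+\tr\xi C\log(\xi C)\big)$. By \eqref{xlogx}, it equals the integral in \eqref{entint} with $\varphi$ replaced by $\psi$. The result follows from Theorem~\ref{logdet}.
\end{proof}

\begin{remark}
It is essential that the $g_i$ are complex. If the $A_i$ are anticommuting real symmetric involutions and the $g_i$ are real, then $XX^*=\sum_ig_i^2$ is a scalar which concentrates around its mean for large $m$. So Jensen's inequality cannot be improved in the real case.
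\end{remark}

\section{Gaussian matrices with small covariance}

The goal here is to improve Corollary~\ref{mimo} when no linear functional of $X$ has large variance. It is known that $X$ then behaves like an operator in free probability \cite{Tr,BBH}, and variational expressions like the function $\theta$ below are familiar in that setting (cf.~\cite{HLN}). We need a bound without any assumption on $\|R\|_\infty$ and $\|C\|_\infty$, and we prove it directly. All matrices in this section are $d\times d$.

\begin{definition}
A tuple $A$ is \emph{$\varepsilon$-spread} if $\sum_i|\tr A_i^*Y|^2\le\varepsilon\|Y\|_2^2$ for all $Y$. Equivalently, the Gram matrix $(\tr A_i^*A_j)$ has operator norm at most $\varepsilon$.
\end{definition}

If $A$ is $\varepsilon$-spread, then so are $A^*$ and $(PA_iP')_i$ for any orthogonal projections $P,P'$. Write $M_t=\E G_t$ and $N_t=\E H_t$, and define $D_t,D'_t$ by
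\begin{equation}\label{dyson}
1-M_t=t\,\Phi(N_t)M_t+D_t,\qquad 1-N_t=t\,\Phi^*(M_t)N_t+D'_t .
\end{equation}

\begin{lemma}\label{cov}
If $A$ is $\varepsilon$-spread, then $\|D_t\|_1,\|D'_t\|_1\le\frac12t^2\varepsilon\|A\|^2$.
\end{lemma}

\begin{proof}
Replacing $A$ by $\sqrt tA$ or $\sqrt tA^*$, we only need to treat $D_1$. We have
$$\partial_iG=-GA_iX^*G,\qquad\partial_iH=-HX^*A_iH,$$
and $\bar\partial_iG$, $\bar\partial_iH$ are the adjoints of these matrices. Since $\|X^*G\|_\infty=\|HX^*\|_\infty\le\frac12$, \eqref{gauss} gives
\begin{equation}\label{poinc}
\E\|G-M_1\|_2^2\le\tfrac12\|A\|^2,\qquad\Var(\tr HY)\le\tfrac12\varepsilon\|Y\|_2^2
\end{equation}
for every fixed matrix $Y$.

By Lemma~\ref{ibp}, $D_1=\E[\Phi(H-N_1)(G-M_1)]$. Let $\|B\|_\infty\le1$, and let $e$ run over the $d^2$ matrix units. Expanding $(G-M_1)B$ in this basis yields
$$\tr(D_1B)=\sum_e\E\Big[\tr\big((H-N_1)\Phi^*(e)\big)\,\tr\big(e^*(G-M_1)B\big)\Big].$$
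By the Cauchy--Schwarz inequality and \eqref{poinc},
$$|\tr(D_1B)|^2\le\tfrac14\varepsilon\|A\|^2\sum_e\|\Phi^*(e)\|_2^2 .$$
Finally, $\sum_e\|\Phi^*(e)\|_2^2=\sum_{i,j}|\tr A_i^*A_j|^2\le\varepsilon\|A\|^2$, since the Gram matrix is positive semidefinite with trace $\|A\|^2$ and norm at most $\varepsilon$.
\end{proof}

For $r>0$, let $z=z(r)\in(0,1)$ be the positive solution of $1-z=rz^2$, and put
\begin{equation}\label{kappa}
\kappa(r)=rz^2+2(z-1-\log z).
\end{equation}

\begin{lemma}\label{bounded}
Suppose that $A$ is $\varepsilon$-spread, $\|A\|^2\le rd$ and $\|R\|_\infty,\|C\|_\infty\le K$. Put $L=\log\big((1+K)/z(r)\big)$. Then
$$\varphi(A)\le d\,\kappa(r)+(K+2+L)\,\varepsilon rd .$$
\end{lemma}

\begin{proof}
Matrix inversion is operator convex, so $(1+tR)^{-1}\le M_t\le1$, and similarly for $N_t$. Thus the eigenvalues of $M_t$ and $N_t$ lie in $[(1+K)^{-1},1]$ for $0\le t\le1$. Define
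$$\theta(t)=\tr(M_t-1-\log M_t)+\tr(N_t-1-\log N_t)+t\tr M_t\Phi(N_t).$$
Then $\theta(0)=0$. By \eqref{dyson}, $1-M_t^{-1}+t\Phi(N_t)=-D_tM_t^{-1}$, and similarly for $N_t$. With dots denoting derivatives in $t$, we get
$$\dot\theta(t)=\tr M_t\Phi(N_t)-\tr(D_tM_t^{-1}\dot M_t)-\tr(D'_tN_t^{-1}\dot N_t).$$
Since $t\dot G_t=G_t^2-G_t$, we have $\|\dot M_t\|_\infty\le1/t$, and likewise $\|\dot N_t\|_\infty\le1/t$. On the other hand, \eqref{dt} and \eqref{dyson} give
$$\frac d{dt}\varphi(\sqrt tA)=\tr M_t\Phi(N_t)+t^{-1}\tr D_t .$$
By Lemma~\ref{cov}, the two derivatives differ by at most $(K+2)\varepsilon\|A\|^2$ on $(0,1]$. Hence
\begin{equation}\label{phitheta}
\varphi(A)\le\theta(1)+(K+2)\varepsilon rd .
\end{equation}

It remains to bound $\theta(1)$. Choose orthonormal bases in which $M_1=\diag(\mu_x)$ and $N_1=\diag(\nu_y)$, and let $w_{xy}=\sum_i|(A_i)_{xy}|^2$. The diagonal entries of \eqref{dyson} are
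$$\sum_yw_{xy}\mu_x\nu_y=1-\mu_x-(D_1)_{xx},\qquad\sum_xw_{xy}\mu_x\nu_y=1-\nu_y-(D'_1)_{yy}.$$
We have $v-v'\le v\log(v/v')$ for all $v,v'>0$. Taking $v=\mu_x\nu_y$ and $v'=z^2$ gives
\begin{align*}
\tr M_1\Phi(N_1)-z^2\|A\|^2&\le\sum_{x,y}w_{xy}\mu_x\nu_y\Big(\log\frac{\mu_x}z+\log\frac{\nu_y}z\Big)\\
&\le\sum_x(1-\mu_x)\log\frac{\mu_x}z+\sum_y(1-\nu_y)\log\frac{\nu_y}z+L\varepsilon rd .
\end{align*}
In the last step we used Lemma~\ref{cov} and the fact that each logarithm has absolute value at most $L$. For each of the $2d$ eigenvalues $v$ of $M_1$ and $N_1$,
$$v-1-\log v+(1-v)\log\frac vz=v-1-\log z-v\log\frac vz\le z-1-\log z .$$
So $\theta(1)\le d\kappa(r)+L\varepsilon rd$, and the result follows from \eqref{phitheta}.
\end{proof}

\begin{proposition}\label{free}
For any $r,\delta>0$ there is an $\varepsilon>0$, independent of $d$ and $m$, such that $\varphi(A)\le d(\kappa(r)+\delta)$ for every $\varepsilon$-spread tuple $A$ with $\|A\|^2\le rd$.
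\end{proposition}

\begin{proof}
Fix $K>0$. Let $P$ and $P'$ be the spectral projections of $R$ and $C$ for the interval $[0,K]$. Then $1-P$ and $1-P'$ have rank at most $rd/K$, and the tuple $A'=(PA_iP')_i$ satisfies the hypotheses of Lemma~\ref{bounded}. Write $F(Y)=\log\det(1+YY^*)=\log\det(1+Y^*Y)$. Applying Fischer's determinant inequality twice, we have
$$F(X)\le F(PXP')+F((1-P)X)+F(PX(1-P')).$$
Each of the last two matrices has rank at most $rd/K$, and its squared Hilbert--Schmidt norm has mean at most $rd$. By concavity of the logarithm, each of the last two terms has mean at most $(rd/K)\log(1+K)$. Therefore
$$\varphi(A)/d\le\kappa(r)+(K+2+L)\varepsilon r+2rK^{-1}\log(1+K).$$
Choose $K$ large, and then $\varepsilon$ small.
\end{proof}

\begin{coro}\label{half}
Consider a sequence of tuples $A$, of possibly varying sizes, such that $\|A\|^2=d$ and $A$ is $\varepsilon$-spread with $\varepsilon\to0$. Then
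$$\liminf\ d^{-1}\,\E\tr(XX^*\log XX^*)\ge\tfrac12 .$$
\end{coro}

\begin{proof}
By Jensen's inequality, $\varphi(A/\sqrt s)\le d\log(1+1/s)$. So the integrand in \eqref{entint} is nonnegative. By Fatou's lemma and Proposition~\ref{free} with $r=1/s$, the lower limit is at least
$$I=\int_0^\infty\big(\log(1+r)-\kappa(r)\big)\frac{dr}{r^2}.$$
The right side of \eqref{kappa} is stationary in $z$ at $z(r)$, so $\kappa'(r)=z(r)^2$. Also, $\kappa(r)=r+O(r^2)$ at $0$ and $\kappa(r)=O(\log r)$ at $\infty$. Integration by parts gives
$$I=\int_0^\infty\Big(\frac1{1+r}-z(r)^2\Big)\frac{dr}r .$$
As $\eta\to0$, we have $\int_\eta^\infty\frac{dr}{r(1+r)}=-\log\eta+o(1)$. The substitution $r=(1-z)/z^2$ gives
$$\int_\eta^\infty z(r)^2\,\frac{dr}r=\int_0^{z(\eta)}\Big(\frac1{1-z}-1+z\Big)dz=-\log\eta-\frac12+o(1).$$
Thus $I=\frac12$.
\end{proof}

\section{Entanglement of subspaces of $\C^d\otimes\C^d$}

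We now apply the results of sections~3--4 to subspaces. Identify $\C^a\otimes\C^b$ with the space of $a\times b$ matrices, endowed with the norm $\|\cdot\|_2$. For a density matrix $\rho$, let $S(\rho)=-\tr\rho\log\rho$. The \emph{entanglement} of a unit vector $Z$ is $\ent(Z)=S(ZZ^*)=S(Z^*Z)$.

\begin{definition}
For a nonzero subspace $W\subseteq\C^a\otimes\C^b$, let $\ent_{\min}(W)$ be the minimum of $\ent$ on the unit sphere of $W$, and let $\ent_{\rm av}(W)$ be its mean for the uniform measure. For $1\le m\le d^2$, let $e(m,d)$ and $e_{\rm av}(m,d)$ be the maxima of $\ent_{\min}(W)$ and $\ent_{\rm av}(W)$ over the $m$-dimensional subspaces $W$ of $\C^d\otimes\C^d$.
\end{definition}

Put $T=\sum_{i=1}^m|g_i|^2$. It has the Gamma distribution with shape $m$, and it is independent of $g/\sqrt T$, which is uniform on the unit sphere of $\C^m$. We have $\E\,T\log T=m(h_m-\gamma)$. Let $A$ be an orthonormal basis of $W$. Then $X/\sqrt T$ is uniform on the unit sphere of $W$, and hence
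\begin{equation}\label{polar}
\E\tr(XX^*\log XX^*)=m\big(h_m-\gamma-\ent_{\rm av}(W)\big).
\end{equation}
The matrices $\rho_1=R/m$ and $\rho_2=C/m$ are, up to transposition, the two marginals of the maximally mixed state on $W$.

\begin{proposition}\label{average}
If $W\subseteq\C^a\otimes\C^b$ has dimension $m$, then
$$\ent_{\rm av}(W)\le\tfrac12\big(S(\rho_1)+S(\rho_2)\big)-q_m .$$
Equality holds if and only if $UWU'$ consists of diagonal matrices for some unitary matrices $U,U'$.
\end{proposition}

\begin{proof}
We have $\|A\|^2=m$, $\tr R\log R=m\log m-mS(\rho_1)$ and $\tr C\log C=m\log m-mS(\rho_2)$. Substitute these and \eqref{polar} into Corollary~\ref{entropy}, and use \eqref{qm}.
\end{proof}

We shall need three known results.
\begin{enumerate}
\item[(A)] Page's formula \cite{Pa,FK}:
$$\ent_{\rm av}(\C^d\otimes\C^d)=h_{d^2}-h_d-\frac{d-1}{2d}=\log d-\frac12+o(1).$$
\item[(B)] For $d\ge3$, the function $\ent$ on the unit sphere of $\C^d\otimes\C^d$ has Lipschitz constant $O(\log d)$ \cite{HLW}.
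\item[(C)] Dvoretzky's theorem for Lipschitz functions, in the form given in \cite{ASW}. There is an absolute constant $c>0$ with the following property. Let $f$ be a real $\Lambda$-Lipschitz function on the unit sphere of $\C^n$ which is invariant under multiplication by scalars of modulus one, and let $0<\delta<\Lambda$. If $m\le c\,n\delta^2/\Lambda^2$, then there is an $m$-dimensional subspace on whose unit sphere $f$ differs by at most $\delta$ from its mean over the whole sphere.
\end{enumerate}

\begin{theorem}\label{avmain}
\begin{enumerate}
\item For all $m$ and $d$, we have $e_{\rm av}(m,d)\le\log d-q_m$.
\item Equality holds if and only if $m\le d$. In that case, up to $W\mapsto UWU'$ with $U,U'$ unitary, the maximizers are exactly the subspaces of diagonal matrices with $\rho_1=\rho_2=1/d$.
\item If $m/d\to\infty$, then $e_{\rm av}(m,d)=\log d-\frac12+o(1)$.
\end{enumerate}
\end{theorem}

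\begin{proof}
We have $S(\rho_j)\le\log d$, with equality only for $\rho_j=1/d$. So Proposition~\ref{average} gives (1) and describes the subspaces which attain the bound. They have dimension at most $d$. Conversely, let $m\le d$ and let $\omega$ be a primitive $d$-th root of unity. The matrices
$$d^{-1/2}\diag(\omega^{j},\omega^{2j},\dots,\omega^{dj}),\qquad 1\le j\le m,$$
are orthonormal and span such a subspace. This proves (2).

Let $A$ be an orthonormal basis of any $m$-dimensional subspace $W$. The tuple $\sqrt{d/m}\,A$ is $(d/m)$-spread and has squared norm $d$. By \eqref{polar}, its Gaussian matrix $Y$ satisfies
$$d^{-1}\E\tr(YY^*\log YY^*)=\log d+(h_m-\gamma-\log m)-\ent_{\rm av}(W).$$
Since $h_m-\gamma-\log m\to0$, Corollary~\ref{half} gives the upper bound in (3). The mean of $\ent_{\rm av}(W)$ over a uniformly random $W$ is $\ent_{\rm av}(\C^d\otimes\C^d)$, and $d\to\infty$ because $m\le d^2$. So the lower bound follows from (A).
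\end{proof}

The maximizers displayed above may contain vectors of low entanglement. To control all vectors at once, we replace the roots of unity by many random bases.

\begin{lemma}\label{frames}
Fix $m$. There are linear isometries $J_k$, $k\ge1$, from $\C^m$ into the space of diagonal $km\times km$ matrices such that
$$\ent(J_kv)=\log(km)-q_m+o(1)\quad\text{as }k\to\infty,$$
uniformly over the unit vectors $v\in\C^m$.
\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be independent Haar distributed unitary $m\times m$ matrices. Let $J_kv$ be the diagonal matrix with entries $k^{-1/2}(U_jv)_x$, where $1\le j\le k$ and $1\le x\le m$. Then $J_k$ is an isometry, and
$$\ent(J_kv)=\log(km)-\frac1k\sum_{j=1}^kf(U_jv),\qquad f(w)=\sum_{x=1}^m|w_x|^2\log(m|w_x|^2).$$
The mean of $f$ on the unit sphere is $\E\,y\log y$, where $y=m|g_1|^2/T$. Now $\xi=y\cdot(T/m)$ is a product of two independent variables of mean one. Therefore
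$$1-\gamma=\E\,y\log y+h_m-\gamma-\log m,$$
that is, $\E\,y\log y=q_m$. By the strong law of large numbers, almost surely $\frac1k\sum_jf(U_jv)\to q_m$ for all $v$ in a fixed countable dense subset of the sphere. These functions of $v$ are equicontinuous, since $f$ is uniformly continuous. So the convergence is uniform.
\end{proof}

\begin{theorem}\label{main}
We have $e(m,d)\le\log d-q_m$ for all $1\le m\le d^2$. Moreover, let $d\to\infty$ and $m=m(d)$.
\begin{enumerate}
\item If $m=o(d/\log^2d)$, then $e(m,d)=\log d-q_m+o(1)$.
\item If $m/d\to\infty$ and $m=o(d^2/\log^2d)$, then $e(m,d)=\log d-\frac12+o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $e(m,d)\le e_{\rm av}(m,d)$, all upper bounds follow from Theorem~\ref{avmain}. The lower bound in (2) follows from (A), (B) and (C) with $n=d^2$. For the lower bound in (1), we may pass to subsequences and assume that either $m$ is constant or $m\to\infty$.

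\medskip
\textit{Case 1: $m$ is constant.}

Let $k=\lfloor d/m\rfloor$, and regard the image of $J_k$ as a subspace of $\C^d\otimes\C^d$. Since $\log(km)=\log d-o(1)$, Lemma~\ref{frames} gives the result.

\medskip
\textit{Case 2: $m\to\infty$.}

By Theorem~\ref{avmain}\,(2), the mean of $\ent$ on the unit sphere of the space of all diagonal $d\times d$ matrices is $\log d-q_d$. Apply (B) and (C) to this space, with $n=d$. We obtain an $m$-dimensional subspace $W$ with $\ent_{\min}(W)\ge\log d-q_d-o(1)$. Both $q_d$ and $q_m$ tend to $1-\gamma$, and the result follows.
\end{proof}

\section{Classical capacities of complementary channels}

Our last aim is to find how little classical information a channel and its complement can carry. An isometry $J:\C^m\to\C^a\otimes\C^b$ defines a quantum channel and its \emph{complement},
$$\cN(\rho)=\tr_2(J\rho J^*),\qquad\cN^c(\rho)=\tr_1(J\rho J^*).$$
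Every channel with input $\C^m$ and finite dimensional output arises in this way. The \emph{Holevo capacity} of $\cN$ is
$$\chi(\cN)=\sup_\pi\Big[S\Big(\int\cN(vv^*)\,d\pi(v)\Big)-\int S\big(\cN(vv^*)\big)\,d\pi(v)\Big],$$
where $\pi$ runs over the probability measures on the unit sphere of $\C^m$. Let $\mathsf C(\cN)$ be the classical capacity. It is known that $\mathsf C(\cN)\ge\chi(\cN)$ \cite{Ho,SW}, with equality when $\cN$ is entanglement breaking \cite{Sh}. This is the case, in particular, if all outputs of $\cN$ are diagonal in one basis.

\begin{theorem}\label{capacity}
For every $m\ge1$,
$$\inf_{\cN}\big(\chi(\cN)+\chi(\cN^c)\big)=\inf_{\cN}\big(\mathsf C(\cN)+\mathsf C(\cN^c)\big)=2q_m,$$
where $\cN$ runs over all channels with input $\C^m$ and finite dimensional output.
\end{theorem}

\begin{proof}
Let $W$ be the image of $J$. Both $\cN(vv^*)$ and $\cN^c(vv^*)$ have entropy $\ent(Jv)$. Taking $\pi$ to be uniform, we get
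$$\chi(\cN)+\chi(\cN^c)\ge S(\rho_1)+S(\rho_2)-2\ent_{\rm av}(W),$$
which is at least $2q_m$ by Proposition~\ref{average}.

Conversely, take $J=J_k$ from Lemma~\ref{frames}. Then $\cN=\cN^c$, and all outputs are diagonal $km\times km$ matrices. So
$$\mathsf C(\cN)=\chi(\cN)\le\log(km)-\min_v\ent(J_kv)=q_m+o(1)$$
as $k\to\infty$. This completes the proof.
\end{proof}

\end{document}
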